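\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{A short construction of a G$_2$ singularity with logarithmic rate of convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A short proof is given of Gao Chen's theorem that a ball around the tip of the cone over the flag manifold carries a metric with holonomy G$_2$ which approaches the cone metric at the rate $(-\ln r)^{-1}$.
\end{abstract}

\section{Introduction}

The gluing and deformation theories of conically singular G$_2$ manifolds \cite{Karigiannis,KL} assume that the metric approaches its tangent cone like a positive power of the distance $r$ to the singular point. For minimal submanifolds and harmonic maps, Adams and Simon \cite{AS} showed that such a rate can fail when the link has obstructed infinitesimal deformations. The nearly K\"ahler flag manifold $M$ has infinitesimal deformations by Moroianu and Semmelmann \cite{MS}, and they are obstructed by Foscolo \cite{Foscolo}. Chen \cite{Chen} used these deformations to construct a G$_2$ singularity with logarithmic rate.

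This paper gives a simpler proof of Chen's theorem. Let $\phi$ be the G$_2$ structure of the cone $CM$, and let $t=-\ln r$. As in \cite{Chen}, the unknown is a form $\xi\in\Omega^2_{14}$ on the unit ball $B_1\subset CM$, and the equation is
\begin{equation}\label{gauged}
\pi_{14}\bigl(*d*_{\phi+d\xi}(\phi+d\xi)+\tfrac32dd^*\xi\bigr)=0,
\end{equation}
with a boundary condition on $d^*\xi$. This equation, and the integration by parts which shows that its solutions are torsion-free, are due to Chen. The ansatz $(T+t)^{-1}$ and the use of different weights for different components go back to \cite{AS,Chen}. The two long steps of \cite{Chen} are replaced as follows.

(1) \emph{The linear problem.} In \cite{Chen} the Laplacian is written out in components and inverted in five stages, one of which has order four. Here it is inverted by the Fourier transform, with no regard to the boundary. The boundary condition is then restored by the explicit harmonic forms \eqref{xiY}. These imitate the classical formula for the harmonic part of a linear function times a harmonic polynomial. (Donaldson \cite{Donaldson} has studied a related boundary value problem on compact manifolds. His results are not needed.)

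(2) \emph{The obstruction.} In \cite{Chen} the metric is expanded to second order entry by entry. Here an $\mathrm{SO}(3)$ symmetry reduces the calculation to deformations which rescale the seven monomials of $\phi$. For these the dual 4-form has a closed formula.

In addition, imposing a $\mathrm U(2)$ symmetry leaves a single critical mode, which is handled by two integrations. W.-C. Chen and Lien \cite{ChenLien} use a symmetry reduction of this kind, and the same factorization of the scalar operator, for special Lagrangian cones.

No result of \cite{AS,Chen,Foscolo} is assumed. Apart from standard elliptic theory, the inputs are the basic facts on G$_2$ structures and the two results of \cite{MS} stated in Section 2. Steps (1) and (2) occupy Sections 3 and 4, and Section 5 completes the proof of the following theorem. In it, $F_\lambda(r,x)=(\lambda r,x)$, and $\eta\ne0$ is the 2-form on $M$ defined in \eqref{eta}.

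\begin{theorem}\label{main}
There is a smooth form $\xi\in\Omega^2_{14}(B_1)$ such that $\phi+d\xi$ is a G$_2$ structure,
\[
d(\phi+d\xi)=d*_{\phi+d\xi}(\phi+d\xi)=0,\qquad d^*\xi=0,
\]
and
\[
\lim_{\lambda\to0}(-\ln\lambda)\bigl(\lambda^{-3}F_\lambda^*(\phi+d\xi)-\phi\bigr)=\tfrac{35}{48}\,d(r^3\eta)\neq0
\]
in $C^{k,\alpha}(B_1\setminus B_{1/2})$ for all $k$ and $\alpha$. The induced metric $\tilde g$ has holonomy G$_2$. It converges to the cone metric $g$ at the rate $(-\ln r)^{-1}$, in the sense that $(-\ln\lambda)(\lambda^{-2}F_\lambda^*\tilde g-g)$ has a non-zero limit.
\end{theorem}

\section{Notations and definitions}

\paragraph{The flag manifold.}
Let $M=\mathrm{SU}(3)/T^2$, with the metric $h$ induced by $-\frac12\tr(XY)$. For $a\in\mathrm{SU}(3)$, consider the Hermitian matrix of 1-forms $\Sigma=ia^{-1}da$, and put
\[
(\sigma_1,\sigma_2,\sigma_3)=(\Sigma_{23},\Sigma_{31},\Sigma_{12}),\qquad\sigma_j=x_j+iy_j.
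\]
The forms $\omega_j=x_j\wedge y_j$, $\omega=\sum\omega_j$ and $\Omega=\sigma_1\wedge\sigma_2\wedge\sigma_3$ descend to $M$. The equation $d\Sigma=i\Sigma\wedge\Sigma$ gives $d\omega_j=\re\Omega$ and $d\im\Omega=-2\omega^2$, so $M$ is nearly K\"ahler. As usual $\Lambda^2T^*M=\mathbb R\omega\oplus\Lambda^2_6\oplus\Lambda^2_8$, where $\Lambda^2_8$ consists of the primitive $(1,1)$-forms. Two results of \cite{MS} will be used.

\begin{itemize}
\item[(M1)] \cite[Section 6]{MS} The co-closed forms $\beta\in\Omega^2_8(M)$ with $\Delta_M\beta=12\beta$ are exactly the forms $\eta_\zeta=\sum_j(a^{-1}\zeta a)_{jj}\,\omega_j$, where $\zeta$ is a traceless Hermitian $3\times3$ matrix.
\item[(M2)] \cite[Proposition 3.1, Lemma 5.2]{MS} Let $\bar\Delta\ge0$ be the Casimir operator of the left action of $\mathrm{SU}(3)$, defined by $-\frac12\tr(XY)$. Then $|(\Delta_M-\bar\Delta)\theta|=\sqrt2\,|\pi_6d\theta|$ for every 1-form $\theta$ on $M$.
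\end{itemize}

On the representation with highest weight $(k,l)$, the Casimir operator equals $\frac43(k^2+kl+l^2+3k+3l)$. The centre acts trivially on $M$, so only weights with $k\equiv l\pmod 3$ occur. Every eigenvalue of $\bar\Delta$ is therefore $0$, $12$, or at least $24$.

Let $K\cong\mathrm U(2)$ be the stabilizer in $\mathrm{SU}(3)$ of the matrix $E_{11}=\mathrm{diag}(1,0,0)$. The $K$-invariant forms in (M1) are the multiples of
\begin{equation}\label{eta}
\eta=\sum_j\bigl(|a_{1j}|^2-\tfrac13\bigr)\omega_j,
\end{equation}
which corresponds to $\zeta=E_{11}-\frac13I$.

\paragraph{The cone.}
On $CM=(0,\infty)\times M$, let
\[
\phi=r^2dr\wedge\omega+r^3\re\Omega,\qquad\psi=*\phi=\tfrac12r^4\omega^2-r^3dr\wedge\im\Omega .
\]
This G$_2$ structure is torsion-free, and its metric $g=dr^2+r^2h$ has holonomy G$_2$ \cite{Bryant87}. Put $B_\lambda=\{0<r\le\lambda\}$ and identify $M$ with $\{r=1\}$. The operators $*$, $d^*$, $\Delta$ and the type projections refer to $\phi$. The $L^2$ products on $M$ and $B_1$ are written $(\cdot,\cdot)_M$ and $(\cdot,\cdot)_{B_1}$, and all integrals are divided by the volume of $M$.

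Write $\Theta(\tilde\phi)=*_{\tilde\phi}\tilde\phi$. The following facts are standard; see \cite{Bryant} and \cite[Proposition 10.3.5]{Joyce}. The Laplacian preserves types. For a 2-form $\beta$ and a 1-form $Y$,
\[
*(\beta\wedge\phi)=2\pi_7\beta-\pi_{14}\beta,\qquad *\bigl(*(Y\wedge\phi)\wedge\phi\bigr)=-4Y,
\]
and $\beta\in\Lambda^2_{14}$ if and only if $\beta\wedge\psi=0$. In particular $|\pi_{14}\beta|^2=\frac23|\beta|^2$ when $\beta$ is decomposable. If a G$_2$ structure $\tilde\phi$ is closed, then $d\Theta(\tilde\phi)$ has type 14 with respect to $\tilde\phi$. Finally, for small 3-forms $\chi$,
\[
\Theta(\phi+\chi)=\psi+*\bigl(\tfrac43\pi_1+\pi_7-\pi_{27}\bigr)\chi+R(\chi),
\]
where $R$ is a smooth G$_2$-equivariant map which vanishes to second order at $0$.

Let $\xi\in\Omega^2_{14}$ and $Y=d^*\xi$. Differentiating $\xi\wedge\psi=0$ and $\xi\wedge\phi=-*\xi$ gives
\begin{equation}\label{types}
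\pi_1d\xi=0,\qquad\pi_7d\xi=\tfrac14*(Y\wedge\phi).
\end{equation}
Hence $\Theta(\phi+d\xi)=\psi-*d\xi+\frac12Y\wedge\phi+R(d\xi)$, and
\begin{equation}\label{torsion}
*d\Theta(\phi+d\xi)=\Delta\xi-\tfrac32\pi_{14}dY+*dR(d\xi).
\end{equation}

\paragraph{Homogeneous forms.}
Let $E=r\partial_r$. A form $\beta$ on $CM$ has \emph{rate} $\mu$ if $\nabla_E\beta=\mu\beta$. Radial parallel transport identifies $\Omega^2_{14}$ with the $t$-dependent sections of $\Lambda^2_{14}|_M$. By the Weitzenb\"ock formula,
\[
\Delta=r^{-2}(-\partial_t^2+5\partial_t+A),
\]
where $A$ is a self-adjoint operator of Laplace type over $M$. So the space $\mathcal H_\mu$ of harmonic forms of rate $\mu$ in $\Omega^2_{14}$ is identified with $\ker(A-\mu(\mu+5))$. For different $\mu>-\frac52$, these spaces are orthogonal on $M$.

The same formula holds for 1-forms, with $A=\nabla^*\nabla$ taken along $M$, because $g$ is Ricci-flat. Since $CM$ has no parallel 1-form, this operator is positive. Therefore
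\begin{equation}\label{positive}
\text{a non-zero harmonic 1-form of rate $\mu\ge-1$ has $\mu>0$.}
\end{equation}

If $\gamma$ is a co-closed $p$-form on $M$, then $r^k\gamma$ is co-closed and
\begin{equation}\label{separate}
\Delta(r^k\gamma)=r^{k-2}\bigl(\Delta_M-k(k+5-2p)\bigr)\gamma .
\end{equation}
Finally,
\begin{equation}\label{comm}
[\Delta,r^2]=-14-4\nabla_E,\qquad[\Delta,r\,dr\wedge]=-2d,\qquad[\Delta,\iota_E]=2d^*.
\end{equation}
The first identity is the Leibniz rule. The second follows by taking the commutator with $d$, since $[d,\nabla_E]=d$. The third is the adjoint of the second.

\begin{proposition}\label{kernel}
The space $\mathcal H_1$ consists of the forms $r^3\eta_\zeta$.
\end{proposition}

\begin{proof}
These forms lie in $\mathcal H_1$ by (M1) and \eqref{separate}. Conversely, let $\xi=r^2dr\wedge\theta+r^3\beta\in\mathcal H_1$. The condition $\xi\wedge\psi=0$ gives $\beta\perp\omega$ and $|\theta|=\sqrt2\,|\pi_6\beta|$. By \eqref{positive}, $d^*\xi=0$, which means that $d_M^*\theta=0$ and $d_M^*\beta=6\theta$. By \eqref{comm}, $\iota_E\xi=r^3\theta$ is harmonic. So $\Delta_M\theta=18\theta$ and $\|d\theta\|_M^2=18\|\theta\|_M^2$.

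Since $\mathrm{SU}(3)$ acts on $\mathcal H_1$, it may be assumed that $\bar\Delta\theta=c\,\theta$. Then $|18-c|\ge6$, so (M2) gives
\[
6\|\theta\|_M\le\sqrt2\,\|\pi_6d\theta\|_M\le\sqrt2\,\|d\theta\|_M=6\|\theta\|_M .
\]
Thus $d\theta\in\Omega^2_6$, and
\[
6\|\theta\|_M^2=(\beta,d\theta)_M\le\|\pi_6\beta\|_M\|d\theta\|_M=3\|\theta\|_M^2 .
\]
Hence $\theta=0$ and $\beta\in\Omega^2_8$ is co-closed. Now \eqref{separate} and (M1) apply.
\end{proof}

\paragraph{The equation on the cylinder.}
Write $\xi=ru$, and regard $u$ as a section over $\mathcal C=[0,\infty)\times M$ with the metric $dt^2+h$. By \eqref{torsion}, equation \eqref{gauged} is $Lu=N(u)$, where
\[
L=-\partial_t^2+7\partial_t+A-6,\qquad N(u)=-r\,\pi_{14}*dR(d(ru)).
\]
The operator $N$ is quasilinear of second order, commutes with translations in $t$, and vanishes to second order at $u=0$. Let $Q$ be its quadratic part, viewed as a symmetric bilinear operator. Let $\mathcal Bu$ be the pull-back of $d^*(ru)$ to $M$, and let $\mathcal D=\ker(A-6)\cong\mathcal H_1$. For $T\ge1$, define
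\[
s=T+t,\qquad\|u\|_{j,q}=\|s^qu\|_{H^j(\mathcal C)} .
\]
All constants below are independent of $T$.

\section{Estimate for the linearized equation}

This section inverts $L$ away from $\mathcal D$. Call a section $u$ \emph{transverse} if $u(t)\perp\mathcal D$ for all $t$.

\begin{lemma}\label{linear}
For large $T$ there is a $K$-equivariant linear operator $G$ on transverse sections such that
\[
LG\Phi=\Phi,\qquad\mathcal BG\Phi=0,\qquad\|G\Phi\|_{6,5/4}\le C\|\Phi\|_{4,5/4}.
\]
\end{lemma}

The boundary condition comes from the next lemma. Let $\mathcal P_\mu$ be the finite-dimensional space of harmonic co-closed 1-forms of rate $\mu$.

\begin{lemma}\label{boundary}
Let $\mu>0$ and $W\in\mathcal P_\mu$. There is $\xi\in\mathcal H_{\mu+1}$ with $d^*\xi=W$ and $\|\xi\|_M\le\frac5{2\mu+7}\|W^{\tan}\|_M$, where $W^{\tan}$ is the pull-back of $W$ to $M$.
\end{lemma}

\begin{proof}
Let $Y\in\mathcal P_\mu$, and write $Y=n\,dr+\gamma$ along $M$. Then $d_M^*\gamma=(\mu+6)n$ because $d^*Y=0$, and $\iota_EdY=(\mu+1)Y-d\iota_EY$ by Cartan's formula. Since $d^*dY=0$, Stokes' theorem gives
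\[
\frac{\|dY\|_M^2}{2\mu+5}=\|dY\|^2_{B_1}=(\iota_EdY,\gamma)_M=(\mu+1)\|\gamma\|_M^2-(\mu+6)\|n\|_M^2 .
\]
In particular,
\begin{equation}\label{Ybounds}
\|Y\|_M^2\le2\|\gamma\|_M^2,\qquad\|dY\|_M^2\le\tfrac12(2\mu+5)^2\|\gamma\|_M^2 .
\end{equation}
By \eqref{comm}, the form
\begin{equation}\label{xiY}
\xi_Y=\pi_{14}\Bigl(r\,dr\wedge Y-\frac{r^2}{2\mu+5}\,dY\Bigr)
\end{equation}
lies in $\mathcal H_{\mu+1}$. It is therefore orthogonal to $\pi_{14}dY\in\mathcal H_{\mu-1}$, both on $M$ and on $B_1$. Together with \eqref{Ybounds}, this gives
\[
(\xi_Y,dr\wedge Y)_M=\|\xi_Y\|_M^2=\tfrac23\|\gamma\|_M^2-\frac{\|\pi_{14}dY\|_M^2}{(2\mu+5)^2}\ge\tfrac16\|\gamma\|_M^2\ge\tfrac1{12}\|Y\|_M^2 .
\]
By Stokes' theorem again,
\[
\frac{(d^*\xi_Y,Y)_M}{2\mu+7}=(d^*\xi_Y,Y)_{B_1}=(\xi_Y,dY)_{B_1}-(\xi_Y,dr\wedge Y)_M=-\|\xi_Y\|_M^2 .
\]
So the endomorphism $Y\mapsto d^*\xi_Y$ of $\mathcal P_\mu$ is injective, hence onto. If $d^*\xi_Y=W$, the last two displays give $(2\mu+7)\|\xi_Y\|_M\le\sqrt{12}\,\|W\|_M$. It remains to apply \eqref{Ybounds} to $W$.
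\end{proof}

\begin{proof}[Proof of Lemma \ref{linear}]
Let $H^j_\perp$ denote the transverse sections in $H^j(\mathcal C)$. The main point is that
\begin{equation}\label{onto}
(L,\mathcal B):H^6_\perp\longrightarrow H^4_\perp\oplus H^{9/2}(T^*M)
\end{equation}
is onto.

The spectrum of $A-6$ is discrete and bounded below. Hence
\[
|\nu^2+7i\nu+\kappa|\ge c(1+\nu^2+|\kappa|)
\]
for some $c>0$, all real $\nu$ and all non-zero eigenvalues $\kappa$. Extending $\Phi\in H^4_\perp$ to $\mathbb R\times M$ and taking the Fourier transform in $t$ therefore solves $Lu=\Phi$ with $u\in H^6_\perp$.

It remains to solve $Lu=0$, $\mathcal Bu=\gamma$ for a given $\gamma\in H^{9/2}$. Expand $\gamma$ in exact and co-closed eigenforms of $\Delta_M$. By \eqref{separate}, each of these is the pull-back of an element of some $\mathcal P_\mu$ with $\mu\ge-1$, namely
\begin{align*}
&d(r^{\mu+1}b)&&\text{for the eigenform $db$, where }\Delta_Mb=(\mu+1)(\mu+6)b,\\
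&r^{\mu+1}\theta&&\text{for a co-closed $\theta$ with }\Delta_M\theta=(\mu+1)(\mu+4)\theta.
\end{align*}
These $\mu$ form a discrete set, and they are positive by \eqref{positive}. Collect terms to write $\gamma=\sum\gamma_\mu$. Lemma \ref{boundary} provides $u_\mu\in\ker(A-(\mu+1)(\mu+6))$ with $\mathcal B(e^{-\mu t}u_\mu)=\gamma_\mu$ and $\|u_\mu\|_M\le C\mu^{-1}\|\gamma_\mu\|_M$. The $u_\mu$ are orthogonal to each other and to $\mathcal D$. So $u=\sum e^{-\mu t}u_\mu$ is the required solution, because
\[
\|u\|_{H^6}^2\le C\sum\mu^{11}\|u_\mu\|_M^2\le C\sum\mu^9\|\gamma_\mu\|_M^2\le C\|\gamma\|^2_{H^{9/2}} .
\]

Thus \eqref{onto} has a bounded right inverse. For $\rho=(s/T)^{5/4}$, the operator $(\rho L\rho^{-1},\mathcal B\rho^{-1})$ differs from $(L,\mathcal B)$ by $O(T^{-1})$ in norm. For large $T$ it therefore has a uniformly bounded right inverse. This gives $G$, and averaging over $K$ makes $G$ equivariant.
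\end{proof}

\section{Calculation of the obstruction term}

Let $v_0\in\mathcal D$ be the $t$-independent section with $rv_0=r^3\eta$. The only nonlinear information needed is the following.

\begin{lemma}\label{obstruction}
$\|v_0\|_M^2=\frac16$ and $(Q(v_0,v_0),v_0)_M=-\frac85$.
\end{lemma}

\begin{proof}
Let $R_2$ be the quadratic part of $R$. The 6-form $R_2(d(r^3\eta))\wedge r^{-4}\eta$ is invariant under dilations, so its differential has integral zero over every annulus. Hence
\begin{equation}\label{pairing}
(Q(v_0,v_0),v_0)_M=\int_M*\bigl(R_2(d(r^3\eta))\wedge d(r^{-4}\eta)\bigr).
\end{equation}

\emph{Step 1: a formula for $R_2$.} At a point with $r=1$, the form $\phi$ is a sum of seven signed monomials $\phi_\ell$ in the orthonormal coframe $dr,x_j,y_j$. Any form $\sum(1+c_\ell)\phi_\ell$ with $c$ small is obtained from $\phi$ by rescaling the seven covectors, because the incidence matrix of the Fano plane is invertible. Each covector occurs in three monomials, so
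\[
\Theta\Bigl(\sum(1+c_\ell)\phi_\ell\Bigr)=\prod(1+c_\ell)^{1/3}\sum(1+c_\ell)^{-1}*\phi_\ell .
\]
If $\sum c_\ell=0$, the quadratic term is $\sum(c_\ell^2-\frac16|c|^2)*\phi_\ell$. If also $\sum c'_\ell=0$, it follows that
\begin{equation}\label{fano}
*\Bigl(R_2\bigl(\textstyle\sum c_\ell\phi_\ell\bigr)\wedge\sum c'_\ell\phi_\ell\Bigr)=\sum c_\ell^2c'_\ell .
\end{equation}

Let $V$ be the space of real traceless symmetric $3\times3$ matrices. For $S\in V$, let $\delta_S$ be the derivation of the exterior algebra with $\delta_Sx=Sx$ and $\delta_Sy=-Sy$. For $D,S\in V$, put
\[
\chi(D,S)=dr\wedge\sum D_{jk}\,x_j\wedge y_k+\tfrac12\delta_S\re\Omega .
\]
Then
\begin{equation}\label{trace}
*\bigl(R_2(\chi(D,S))\wedge\chi(D',S')\bigr)=\tr(D^2D')+\tr(S^2S').
\end{equation}
For diagonal matrices this is \eqref{fano}, since the seven coefficients of $\chi(D,S)$ are then the $D_{jj}$, the $S_{jj}$ and $0$. In general, both sides are invariant under the group $\mathrm{SO}(3)\subset\mathrm G_2$ which rotates $x$ and $y$ simultaneously. So their polarizations are sums of invariant trilinear forms on $V$. By the Clebsch--Gordan formula, every such form is a multiple of $\tr(XYZ)$, and is therefore determined by its values on diagonal matrices. This proves \eqref{trace}.

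\emph{Step 2: the integrand.} Let $P=a^{-1}E_{11}a$ and $p_j=P_{jj}=|a_{1j}|^2$. Over any point of $M$, one can choose $a$ so that $P_{jk}=\sqrt{p_jp_k}$. There, write $P=\frac13I+D+S$ with $D$ diagonal and $S$ off-diagonal. The equation $dP=-i[P,\Sigma]$ gives $dp_1=2(S_{31}y_2-S_{12}y_3)$ and its cyclic permutations. Since $d\omega_j=\re\Omega$ and $\tr D=0$,
\[
d\eta=\sum dp_j\wedge\omega_j=2\sum_{\rm cyclic}S_{23}\,y_1\wedge(\omega_3-\omega_2)=-\delta_S\re\Omega .
\]
The last equality is read off from $\re\Omega=x_1x_2x_3-x_1y_2y_3-y_1x_2y_3-y_1y_2x_3$. So at $r=1$,
\[
d(r^3\eta)=\chi(3D,-2S),\qquad d(r^{-4}\eta)=\chi(-4D,-2S).
\]
By \eqref{trace}, the integrand in \eqref{pairing} is $-36\tr D^3-8\tr S^3$.

\emph{Step 3: the integral.} The first row of $a$ is uniformly distributed on $S^5$. So $(p_1,p_2,p_3)$ is uniformly distributed on the simplex, and
\[
\int_Mp_1^ip_2^jp_3^k=\frac{2\,i!\,j!\,k!}{(i+j+k+2)!}.
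\]
Since $D_{jj}=p_j-\frac13$ and $\tr S^3=6p_1p_2p_3$, this gives
\[
\int_M\tr D^2=\tfrac16,\qquad\int_M\tr D^3=\tfrac1{45},\qquad\int_M\tr S^3=\tfrac1{10}.
\]
The first integral is $\|v_0\|_M^2$, and \eqref{pairing} equals $-\frac{36}{45}-\frac8{10}=-\frac85$.
\end{proof}

In the integrand printed in the arXiv version of \cite{Chen}, the term corresponding to $\tr S^3$ has twice the relative weight found here. The two terms have integrals of the same sign, so the non-vanishing used there is not affected.

\section{Proof of the main theorem}

From now on all sections are $K$-invariant. Put $v=\frac{35}{48}v_0$. By Proposition \ref{kernel}, $v$ spans the invariant part of $\mathcal D$. So every section splits as $\Phi=\Phi^\top+\Phi^\perp$, where $\Phi^\top(t)\in\mathbb Rv$ and $\Phi^\perp$ is transverse. Lemma \ref{obstruction} says that
\begin{equation}\label{idempotent}
Q(v,v)^\top=-7v .
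\end{equation}
Moreover $\mathcal B(f(t)v)=0$ for every function $f$, because $r^3\eta$ is co-closed and has no $dr$ component.

\paragraph{Step 1: the model operator.}
For $w=f(t)v+w^\perp$, define
\begin{gather*}
L_Tw=\bigl((7-\partial_t)(\partial_t+2s^{-1})f\bigr)v+Lw^\perp,\\
\|w\|_{\mathcal X}=\|f\|_{0,1}+\|f'\|_{5,2}+\|w^\perp\|_{6,5/4},\qquad
\|\Phi\|_{\mathcal Y}=\|\Phi^\top\|_{4,2}+\|\Phi^\perp\|_{4,5/4}.
\end{gather*}
Then $\|w\|_{6,1}\le C\|w\|_{\mathcal X}$ and $\|\Phi\|_{\mathcal Y}\le C\|\Phi\|_{4,2}$.

The operator $L_T$ has a uniformly bounded right inverse $G_T:\mathcal Y\to\mathcal X$ with $\mathcal BG_T=0$. On transverse sections, this is Lemma \ref{linear}. For $\Phi=f_0(t)v$, put
\[
f_1(t)=\int_0^\infty e^{-7z}f_0(t+z)\,dz,\qquad f(t)=s^{-2}\int_0^t(T+z)^2f_1(z)\,dz,
\]
so that $7f_1-f_1'=f_0$ and $f'+2s^{-1}f=f_1$. Minkowski's inequality and the first equation give $\|f_1\|_{5,2}\le C\|f_0\|_{4,2}$. Hardy's inequality gives $\|f\|_{0,1}\le2\|f_1\|_{0,2}$. The second equation then bounds $\|f'\|_{5,2}$.

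\paragraph{Step 2: the fixed point.}
For $u=s^{-1}v+w$, the equation $Lu=N(u)$ becomes $L_Tw=\mathcal R(w)$, where
\[
\mathcal R(w)=N(s^{-1}v+w)+\bigl(7s^{-2}+14s^{-1}f+2s^{-3}+2s^{-2}f-2s^{-1}f'\bigr)v .
\]
Write $j^2w$ for the 2-jet of $w$, and $O(s^{-m})$ for a coefficient which is bounded by a multiple of $s^{-m}$, as is each of its derivatives. Expand $N$ about $s^{-1}v$. By \eqref{idempotent}, the terms $7s^{-2}v$ and $14s^{-1}fv$ cancel, and
\begin{align*}
\mathcal R(w)={}&(s^{-2}+2s^{-1}f)\,Q(v,v)^\perp+O(s^{-3})\\
&+O(s^{-2})\cdot j^2w+O(s^{-1})\cdot(f',f'',j^2w^\perp)+N_1(w).
\end{align*}
Here $N_1$ is the Taylor remainder, which vanishes to second order in $j^2w$.

Counting powers of $s$ shows that the terms independent of $w$ have $\mathcal Y$-norm at most $CT^{-1/4}$, and that the terms linear in $w$ have $\mathcal Y$-norm at most $CT^{-1/4}\|w\|_{\mathcal X}$. Since $4>\frac72$, the space $H^4(\mathcal C)$ is an algebra on which smooth functions act by composition. So for large $T$ and $\|w_i\|_{\mathcal X}\le1$,
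\[
\|N_1(w_1)-N_1(w_2)\|_{4,2}\le C\bigl(\|w_1\|_{6,1}+\|w_2\|_{6,1}\bigr)\|w_1-w_2\|_{6,1}.
\]
Hence $G_T\mathcal R$ is a contraction of the ball $\|w\|_{\mathcal X}\le T^{-1/8}$ for large $T$. Its fixed point gives a solution of $Lu=N(u)$ with $\mathcal Bu=0$.

By the Sobolev embedding, $\|u\|_{C^{2,1/2}}\le CT^{-1}$, and $su-v=sw\to0$ uniformly as $t\to\infty$. The equation can be read as a linear elliptic system for $u$ whose coefficients are smooth functions of its 1-jet. So interior Schauder estimates show that $u$ is smooth for $t>0$, and that all its derivatives are $O(t^{-1})$ as $t\to\infty$. By the Arzel\`a--Ascoli theorem,
\begin{equation}\label{limit}
t\,u(t+\cdot)\longrightarrow v\quad\text{in }C^\infty_{\rm loc}(\mathbb R\times M)\quad\text{as }t\to\infty .
\end{equation}

\paragraph{Step 3: vanishing of the torsion.}
This step is the argument of \cite{Chen}. Put $\xi=ru$, $Y=d^*\xi$ and $\tau=*d\Theta(\phi+d\xi)$. By \eqref{gauged}, $\pi_{14}\tau=-\frac32\pi_{14}dY$. The pull-back of $Y$ to $M$ is zero, and $|\nabla^j\xi|\le Cr^{1-j}$ for $j\le2$. So Stokes' theorem on $B_1$ has no boundary terms in the identities
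\begin{gather*}
(\tau,dY)=0,\qquad\|Y\|^2=(\xi,dY),\\
2\|\pi_7dY\|^2-\|\pi_{14}dY\|^2=\int_{B_1}dY\wedge dY\wedge\phi=0 .
\end{gather*}
It follows that
\[
\tfrac23\|\pi_{14}\tau\|^2=-(\pi_{14}\tau,dY)=(\pi_7\tau,\pi_7dY)\le\tfrac{\sqrt2}3\|\pi_7\tau\|\,\|\pi_{14}\tau\|,
\]
so $\|\pi_{14}\tau\|\le\|\pi_7\tau\|$. On the other hand $\phi+d\xi$ is closed, so $d\Theta(\phi+d\xi)$ has type 14 with respect to $\phi+d\xi$. This gives $|\pi_7\tau|\le C|d\xi||\tau|\le CT^{-1}|\tau|$. For large $T$, therefore, $\tau=0$. Then $dY=0$, and finally $Y=0$.

\paragraph{Step 4: the rate and the holonomy.}
Replacing $\xi$ by $8F_{1/2}^*\xi$ makes it smooth up to $r=1$, and preserves both the equations and \eqref{limit}. Since $rv=\frac{35}{48}r^3\eta$, the limit in Theorem \ref{main} follows from \eqref{limit}. This limit is non-zero, and it lies in $\Omega^3_{27}$ by \eqref{types}. The derivative of $\tilde\phi\mapsto g_{\tilde\phi}$ is injective on $\Lambda^3_{27}$ \cite{Bryant}, so $(-\ln\lambda)(\lambda^{-2}F_\lambda^*\tilde g-g)$ also has a non-zero limit.

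A simply connected manifold with a torsion-free G$_2$ structure has holonomy G$_2$ unless it has a non-zero parallel 1-form \cite{Bryant87}, and $B_1$ is simply connected. If $\theta$ were a unit parallel 1-form for $\tilde g$, then a subsequence of $\lambda^{-1}F_\lambda^*\theta$ would converge to a unit parallel 1-form on $CM$. No such form exists, so $\tilde g$ has holonomy G$_2$. This proves Theorem \ref{main}.\qed

\end{document}
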